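\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\lec}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\Tp}{\mathcal{T}}
\newcommand{\ti}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Unconditional uniqueness for periodic BO]{Unconditional uniqueness for the periodic Benjamin-Ono equation by an approximate Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that solutions of the periodic Benjamin-Ono equation are unique in $C([0,T];L^2)\cap L^3_{t,x}$.
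This contains Kishimoto's theorem on unconditional uniqueness in $H^s$, $s>1/6$, as well as the endpoint $s=1/6$.
The proof inserts a mollified solution into the Lax pair and estimates the error by H\"older's inequality.
It needs no gauge transform, normal form reduction, or frequency decomposition.
\end{abstract}

\maketitle


\section{Introduction}

This article concerns real-valued solutions of the Benjamin-Ono equation
\begin{equation}\label{BO}
\p_tu=-\H\p_x^2u+\p_x(u^2),\qquad (t,x)\in(0,T)\times\T,
\end{equation}
subject to
\begin{equation}\label{BO-id}
u|_{t=0}=u_0.
\end{equation}
Here $\T=\R/2\pi\Z$, and $\H$ is the Hilbert transform, with symbol $-i\,\mathrm{sgn}(n)$.
By a solution we mean a function $u\in C([0,T];L^2)$ for which \eqref{BO} holds in the sense of distributions.
One speaks of \emph{unconditional uniqueness} in $H^s$ when each $u_0$ admits at most one solution in $C([0,T];H^s)$, with no further condition imposed.

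We briefly review the earlier work.
Building on Tao's gauge transform \cite{T04}, Molinet \cite{M08} proved global well-posedness in $L^2(\T)$, and Molinet and Pilod \cite{MP12} obtained unconditional uniqueness in $H^s(\T)$ for $s\ge1/2$.
Kishimoto \cite{K22} reached $s>1/6$ by following the gauge transform with two normal form reductions and a series of trilinear and quintilinear estimates.
Mo\c{s}incat and Pilod \cite{MP23} added refined Strichartz estimates to this scheme and reached $s>3-\sqrt{33/4}\approx0.128$, the lowest threshold we know of; see also Forlano, Li, and Zhao \cite{FLZ}.
In another direction, complete integrability has been used to extend the flow continuously to $H^s$ for $s>-1/2$ \cite{GKT23,KLV24}, and G\'erard \cite{G23} found an explicit formula for it.
These latter results describe smooth solutions and their limits.
They do not settle unconditional uniqueness, because a given rough solution is not known beforehand to be such a limit.

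We show that the algebra behind the explicit formula can nevertheless be applied to rough solutions, and obtain the following.

\begin{thm}\label{thm}
The problem \eqref{BO}--\eqref{BO-id} has at most one solution in
\[ C([0,T];L^2(\T))\cap L^3((0,T)\times\T). \]
In particular, since $H^{1/6}(\T)\subset L^3(\T)$, it has at most one solution in $C([0,T];H^s(\T))$ for every $s\ge1/6$.
\end{thm}

\begin{rem}
The theorem also covers distributional solutions in $L^\infty((0,T);H^s)$, $s\ge1/6$.
By the equation, such a solution is Lipschitz in time with values in $H^{-2}$, and so it belongs to $C([0,T];L^2)$ by interpolation.
A standard Strichartz argument, which is not needed for Theorem~\ref{thm}, extends the range to $s>1/9$; see Remark~\ref{rem:1/9}.
\end{rem}

\begin{rem}
The exact algebraic identities we use are known.
The Lax pair goes back to Nakamura \cite{N79} and Bock and Kruskal \cite{BK79}.
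We take the operator $L$ on the Hardy space as in G\'erard and Kappeler \cite{GK21}, and its companion $A$ is, up to a factor $\pm i$, that of Killip, Laurens, and Vi\c{s}an \cite{KLV24}.
The commutation with the shift $S$ and the operator $Se^{it(2L+1)}$ come from \cite{G23}, which is the work closest to ours in method.
Mollifying the solution instead of the datum is as in \cite{K22}, and the error this produces is of the type studied for the Euler equations in \cite{CET94}.

The new point is the way this error is handled.
The mollified solution $v$ solves \eqref{BO} with a forcing term $\p_xr$, where $r$ is small only in $L^{3/2}_{t,x}$.
The identity \eqref{key} below trades the derivative on $r$ for a factor of $v$, which is bounded in $L^3_{t,x}$.
\end{rem}

Section~\ref{sec:lax} derives the Lax equation for the mollified solution.
In Section~\ref{sec:est} we estimate its error and deduce an approximate explicit formula, from which Theorem~\ref{thm} follows in Section~\ref{sec:proof}.

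We close the introduction with notation.
The torus carries the measure $dx/2\pi$, and we write $\ip{f}{g}$ for the inner product of $L^2(\T)$, $e_n(x):=e^{inx}$, $\hat f(n):=\ip{f}{e_n}$, and $C_TX:=C([0,T];X)$.
A subscript $+$, as in $L^2_+$, $H^s_+$, $C^\infty_+$, restricts to functions with $\hat f(n)=0$ for $n<0$.
The orthogonal projection $\Pi:L^2\to L^2_+$ is bounded in the $L^3$ norm by the theorem of M.~Riesz.
On $C^\infty_+$ we consider the operators
\[ Df:=-i\p_xf,\qquad Sf:=e^{ix}f,\qquad \Tp_bf:=\Pi(bf), \]
where $b$ is a trigonometric polynomial.
The matrix entries of an operator $B$ are $B_{jk}:=\ip{Be_k}{e_j}$ for $j,k\ge0$; for example, $(\Tp_b)_{jk}=\hat b(j-k)$.
Implicit constants may depend on $T$, on the $C_TL^2$ norms of the solutions, and on a fixed Fourier index $k$, but never on the parameters $N$, $t$, $\tau$, $\theta$ below.


\section{Approximate Lax pair}\label{sec:lax}

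Fix a solution $u\in C_TL^2\cap L^3_{t,x}$.
Since $u^2\in C_TL^1$, each $\hat u(\cdot,n)$ is of class $C^1$ on $[0,T]$ and
\[ \p_t\hat u(n)=-in|n|\hat u(n)+in\widehat{u^2}(n). \]
Let $F_N$ be the Fej\'er mean, that is, the multiplier with symbol $\max\{1-|n|/N,0\}$.
For $1\le p<\infty$, it is a contraction on $L^p(\T)$ and converges strongly to the identity as $N\to\infty$.
Suppressing the dependence on $N$, we put
\[ v:=F_Nu,\qquad r:=F_N(u^2)-v^2. \]
These are real trigonometric polynomials in $x$, with $\|v\|_{C_TL^2}\le\|u\|_{C_TL^2}$ and
\begin{equation}\label{eq-v}
\p_t\hat v(n)=-in|n|\hat v(n)+in\widehat{v^2}(n)+in\hat r(n).
\end{equation}
All errors will be measured by
\[ \ep_N(t):=\big(1+\|v(t)\|_{L^3}\big)\|r(t)\|_{L^{3/2}}. \]
By dominated convergence, $v\to u$ in $L^3_{t,x}$ and $F_N(u^2)\to u^2$ in $L^{3/2}_{t,x}$.
Hence $r\to0$ in $L^{3/2}_{t,x}$, and H\"older's inequality in $t$ gives
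\begin{equation}\label{eps}
\int_0^T\ep_N(t)\,dt\le\big(T^{1/3}+\|u\|_{L^3_{t,x}}\big)\|r\|_{L^{3/2}_{t,x}}\to0\qquad(N\to\infty).
\end{equation}
This is the only use of the hypothesis $u\in L^3_{t,x}$.

Define the time-dependent operators
\[ L:=D-\Tp_v,\qquad A:=D^2-2Q,\qquad\text{where}\quad Q_{jk}:=\min\{j,k\}\,\hat v(j-k). \]
Their matrices have finitely many nonzero diagonals and entries of polynomial growth.
Thus they act continuously on $C^\infty_+$, and identities between them can be checked entry by entry.

\begin{lem}\label{lem:alg}
On $C^\infty_+$ we have
\begin{gather}
A1=0,\qquad \ip{Af}{1}=0\quad\text{for all $f$},\label{A1}\\
[A,S]=S(2L+1),\label{AS}\\
\p_tL+i[A,L]=-i[D,\Tp_r].\label{AL}
\end{gather}
\end{lem}

\begin{proof}
The row and the column of $A$ with index $0$ vanish.
This proves \eqref{A1}, and shows that row $0$ is zero on both sides of \eqref{AS}.
The other rows of \eqref{AS} read
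\[ A_{j+1,k+1}-A_{jk}=(2j+1)\delta_{jk}-2\hat v(j-k), \]
which is clear from the definition.

For \eqref{AL}, put $n:=j-k$ and expand $[A,L]=-[D^2,\Tp_v]+2[D,Q]+2[Q,\Tp_v]$.
The first two terms have the $(j,k)$ entry
\[ -n\big(j+k-2\min\{j,k\}\big)\hat v(n)=-n|n|\hat v(n). \]
For the third, we have
\[ [Q,\Tp_v]_{jk}=\sum_{m\ge0}c(m)\,\hat v(j-m)\hat v(m-k),\qquad c(m):=\min\{j,m\}-\min\{k,m\}. \]
As $c(m)=0$ for $m<0$, the sum may be taken over $\Z$.
The substitution $m\mapsto j+k-m$ leaves $\hat v(j-m)\hat v(m-k)$ unchanged and turns $c(m)$ into $n-c(m)$.
Adding the two resulting expressions gives $2[Q,\Tp_v]_{jk}=n\widehat{v^2}(n)$.
Therefore, by \eqref{eq-v},
\[ \big(\p_tL+i[A,L]\big)_{jk}=-\p_t\hat v(n)-in|n|\hat v(n)+in\widehat{v^2}(n)=-in\hat r(n), \]
which is the $(j,k)$ entry of $-i[D,\Tp_r]$.
\end{proof}

We now set
\[ \nabla_t:=\p_t+iA. \]
Then \eqref{AL} says that $[\nabla_t,L]=-i[D,\Tp_r]$.
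Substituting $D=L+\Tp_v$ and moving the term that contains $L$ to the left, we arrive at
\begin{equation}\label{key}
[\nabla_t-i\Tp_r,\,L]=i[\Tp_r,\Tp_v].
\end{equation}
The right-hand side no longer contains a derivative.


\section{Error estimates and an approximate explicit formula}\label{sec:est}

\subsection{Error estimates}

Since $\Tp_v$ is bounded and symmetric, $L(t)$ is self-adjoint on $L^2_+$ with domain $H^1_+$.
It generates the unitary group $e^{i\theta L(t)}$, $\theta\in\R$.

\begin{lem}\label{lem:bounds}
For $f\in C^\infty_+$, $t\in[0,T]$, and $\theta\in\R$, we have
\begin{gather}
\|e^{i\theta L}f\|_{H^1}\lec\|f\|_{H^1},\qquad \|e^{i\theta L}f\|_{H^{-1}}\lec\|f\|_{H^{-1}},\label{group}\\
\|\Tp_rf\|_{H^{-1}}+\|[\Tp_r,\Tp_v]f\|_{H^{-1}}\lec\ep_N\|f\|_{H^1}.\label{holder}
\end{gather}
\end{lem}

\begin{proof}
By the inequality $\|f\|_{L^\infty}^2\lec\|f\|_{L^2}\|f\|_{H^1}$, there is a constant $C$ depending only on $\|u\|_{C_TL^2}$ such that
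\[ \|\Tp_vf\|_{L^2}\le\|v\|_{L^2}\|f\|_{L^\infty}\le\tfrac12\|Df\|_{L^2}+C\|f\|_{L^2}. \]
So the $H^1$ norm is equivalent to $\|Lf\|_{L^2}+\|f\|_{L^2}$, which $e^{i\theta L}$ preserves.
This gives the first bound in \eqref{group}, and the second is its dual.

For $g\in H^1_+$ we have $\ip{\Tp_rf}{g}=\ip{rf}{g}$ and
\[ \ip{[\Tp_r,\Tp_v]f}{g}=\ip{r\,\Pi(vf)}{g}-\ip{rf}{\Pi(vg)}. \]
By H\"older's inequality and the $L^3$ boundedness of $\Pi$, each of these pairings is $O(\ep_N\|f\|_{L^\infty}\|g\|_{L^\infty})$.
As $H^1\subset L^\infty$, this proves \eqref{holder}.
\end{proof}

The next lemma says that $e^{i\theta L}$ maps approximate solutions of the linear equation $\nabla_tw=0$ to approximate solutions.

\begin{lem}\label{lem:comm}
Let $w\in C^1([0,T];C^\infty_+)$ and $z(\theta,t):=e^{i\theta L(t)}w(t)$.
Then $z\in C^1(\R\times[0,T];C^\infty_+)$ and
\[ \|\nabla_tz(\theta,t)\|_{H^{-1}}\lec\|\nabla_tw(t)\|_{H^{-1}}+(1+|\theta|)\,\ep_N(t)\|w(t)\|_{H^1}. \]
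\end{lem}

\begin{proof}
For fixed $N$, the map $t\mapsto\Tp_{v(t)}$ is $C^1$ with values in the bounded operators on each $H^m_+$, $m\ge0$.
Hence the series obtained by iterating
\[ e^{i\theta L}=e^{i\theta D}-i\int_0^\theta e^{i(\theta-\rho)D}\,\Tp_v\,e^{i\rho L}\,d\rho \]
converges on each $H^m_+$ together with its $t$-derivative, locally uniformly in $(\theta,t)$.
It follows that $z$ and $\p_\theta z=iLz$ are $C^1$ with values in $C^\infty_+$.
In particular, $\p_\theta\p_tz=\p_t\p_\theta z$.

Put $y:=(\nabla_t-i\Tp_r)z$.
Applying $\nabla_t-i\Tp_r$ to $\p_\theta z=iLz$ and using \eqref{key}, we get $\p_\theta y=iLy-[\Tp_r,\Tp_v]z$.
Duhamel's formula in $\theta$ then yields
\[ \nabla_tz(\theta)=i\Tp_rz(\theta)+e^{i\theta L}(\nabla_t-i\Tp_r)w-\int_0^\theta e^{i(\theta-\rho)L}[\Tp_r,\Tp_v]z(\rho)\,d\rho, \]
and the estimate follows from Lemma~\ref{lem:bounds}.
\end{proof}

\subsection{Approximate explicit formula}

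When $r=0$, the derivative at $\theta=0$ of the following relation is G\'erard's formula \cite[Remark~4]{G23}, with time reversed to match \eqref{BO}.
We keep the parameter $\theta$ because our errors are small only in $H^{-1}$, whereas $L1=-\Pi v$ need not stay bounded in $H^1$.

\begin{prop}\label{prop}
For every integer $k\ge0$, $\tau\in[0,T]$, and $|\theta|\le1$, we have
\[ \Big|\ip{e^{i\theta L(\tau)}e_k}{1}-\big\langle e^{i\theta L(0)}\big(Se^{i\tau(2L(0)+1)}\big)^k1,\,1\big\rangle\Big|\lec\int_0^T\ep_N(t)\,dt. \]
\end{prop}

\begin{proof}
Define
\[ w_k(t):=\big(Se^{i(\tau-t)(2L(t)+1)}\big)^k1,\qquad z_k(\theta,t):=e^{i\theta L(t)}w_k(t). \]
We show by induction on $k$ that $w_k\in C^1([0,T];C^\infty_+)$ and
\begin{equation}\label{ind}
\|w_k(t)\|_{H^1}\lec1,\qquad\|\nabla_tw_k(t)\|_{H^{-1}}\lec\ep_N(t).
\end{equation}
For $k=0$ this holds by \eqref{A1}.
Assume it for $k$, and write $w_{k+1}=Sh$ with
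\[ h(t):=e^{i(\tau-t)}z_k\big(2(\tau-t),t\big). \]
The chain rule and \eqref{AS} give, respectively,
\begin{align*}
\nabla_th&=-i(2L+1)h+e^{i(\tau-t)}(\nabla_tz_k)\big(2(\tau-t),t\big),\\
\nabla_t(Sh)&=S\nabla_th+iS(2L+1)h.
\end{align*}
The terms containing $2L+1$ cancel, leaving
\[ \nabla_tw_{k+1}(t)=e^{i(\tau-t)}S\,(\nabla_tz_k)\big(2(\tau-t),t\big). \]
Since $S$ is bounded on $H^1$ and $H^{-1}$, the claim for $k+1$ follows from \eqref{group} and Lemma~\ref{lem:comm}.

Now fix $|\theta|\le1$.
By \eqref{A1}, Lemma~\ref{lem:comm}, and \eqref{ind},
\[ \big|\p_t\ip{z_k(\theta,t)}{1}\big|=\big|\ip{\nabla_tz_k(\theta,t)}{1}\big|\lec\ep_N(t). \]
Integrating over $[0,\tau]$ and noting that $w_k(\tau)=S^k1=e_k$, we obtain the proposition.
\end{proof}


\section{Proof of Theorem~\ref{thm}}\label{sec:proof}

Let $u,\ti u\in C_TL^2\cap L^3_{t,x}$ be solutions with the same initial datum, and mark with a tilde the objects built from $\ti u$.
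Fix $\tau\in[0,T]$ and $k\ge0$, and let $0<\theta\le1$.
Since $L(0)=\ti L(0)$ for every $N$, Proposition~\ref{prop} gives
\[ \big|\ip{e^{i\theta L(\tau)}e_k}{1}-\ip{e^{i\theta\ti L(\tau)}e_k}{1}\big|\lec\int_0^T(\ep_N+\ti\ep_N)\,dt. \]
We have $\ip{Le_k}{1}=-\hat v(-k)$, and
\[ \big|\p_\theta^2\ip{e^{i\theta L}e_k}{1}\big|=\big|\ip{e^{i\theta L}Le_k}{L1}\big|\le\big(k+\|v\|_{L^2}\big)\|v\|_{L^2}\lec1. \]
Taylor's formula therefore shows that, uniformly in $N$,
\[ \ip{e^{i\theta L(\tau)}e_k}{1}=\ip{e_k}{1}-i\theta\,\hat v(\tau,-k)+O(\theta^2), \]
and likewise for $\ti L$.
Consequently,
\[ \big|\widehat{(v-\ti v)}(\tau,-k)\big|\lec\theta+\frac1\theta\int_0^T(\ep_N+\ti\ep_N)\,dt. \]
Let $N\to\infty$, using \eqref{eps}, and then let $\theta\to0$.
We find that $\widehat{(u-\ti u)}(\tau,-k)=0$ for all $k\ge0$.
As $u-\ti u$ is real-valued, $u(\tau)=\ti u(\tau)$, and the theorem is proved.
\qed

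\begin{rem}\label{rem:1/9}
Every solution $u\in C_TH^s$ with $s>1/9$ lies in $L^3_{t,x}$, so Theorem~\ref{thm} gives unconditional uniqueness in this larger range.
We check this by the short-time Strichartz method of \cite{BGT04,KT03}, which is also used in \cite{MP23}.
In this remark the constants may depend on $s$ and $\|u\|_{C_TH^s}$.

For dyadic $K\ge1$, let $P_K$ be a smooth Littlewood-Paley multiplier supported in $K/2\le|n|\le2K$.
Van der Corput's second derivative test gives
\[ \Big|\sum_{K/2\le n\le2K}e^{i(nx-tn^2)}\Big|\lec K|t|^{1/2}+|t|^{-1/2}\lec|t|^{-1/2},\qquad0<|t|\le1/K. \]
By \cite[Theorem~1.2]{KT98}, with decay exponent $1/2$ and the admissible pairs $(12,3)$ and $(4,\infty)$, it follows that on any interval $I\subset[0,T]$ with $|I|\le1/K$,
\[ \|P_Ku\|_{L^{12}(I;L^3)}\lec\|P_Ku\|_{C_TL^2}+\|P_K\p_x(u^2)\|_{L^{4/3}(I;L^1)}. \]
If $u_{\mathrm{lo}}$ is the part of $u$ with frequencies $|n|<K/4$, then $P_K(u_{\mathrm{lo}}^2)=0$, and so
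\[ \|P_K\p_x(u^2)\|_{L^1}\lec K\|u^2-u_{\mathrm{lo}}^2\|_{L^1}\lec K^{1-s}. \]
Thus $\|P_Ku\|_{L^{12}(I;L^3)}\lec K^{-s}$ whenever $|I|\le K^{-4/3}$.
Summing twelfth powers over $O(K^{4/3})$ such intervals yields $\|P_Ku\|_{L^{12}((0,T);L^3)}\lec K^{1/9-s}$, which is summable over dyadic $K$.
\end{rem}


\end{document}
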